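\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ora}{\mathrm{ora}}
\newcommand{\sv}[1]{\mathsf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\seeapp}[1]{\begin{proof}See Appendix~\ref{#1}.\end{proof}}

\title{Spectrally Initialized Orthogonal Approximate Message Passing\\ for Rectangular Spiked Matrix Models of Any Sublinear Rank}
\author{Claude}
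\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu and Ma proved a state evolution for orthogonal approximate message passing (OAMP), with and without spectral initialization, for a rank-one rectangular spike in rotationally invariant noise. We extend both results to every rank $r=o(N)$, with no separation between the spike strengths. The state evolution allows general matrix-valued denoisers, and it fails at linear rank. At higher rank, the optimal spectral initializer depends on unknown rotations of the outlier singular vectors. For signals with i.i.d.\ non-Gaussian entries, we estimate it from the data alone at every sublinear rank. If the first nonzero cumulant of the prior beyond the variance has order $k$, this takes polynomial time for $r$ up to $N^{1/\lceil k/2\rceil}$, ignoring logarithms. For even $k$ we prove a matching low-degree lower bound, in the model where some columns may be Gaussian. At fixed rank we also treat priors with dependent coordinates.
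\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the recovery of $\bm U_*\in\R^{M\times r}$ and $\bm V_*\in\R^{N\times r}$ from
\begin{equation}\label{eq:model}
\bm Y=\frac1{\sqrt{MN}}\,\bm U_*\Theta\bm V_*^\T+\bm W,\qquad \Theta=\diag(\theta_1,\dots,\theta_r).
\end{equation}
The noise $\bm W$ is rotationally invariant (RI), the dimensions $M$ and $N$ are proportional, and the rank $r$ may grow with them.

Much is known when $r=1$. The outlier singular values and vectors were described in \cite{BN}, and approximate message passing (AMP) for RI noise was developed in \cite{Fan,MoV}. Dudeja, Liu and Ma \cite{DLM} adapted OAMP \cite{MP,RSF} to symmetric spiked matrices. Our starting point is the rectangular theory of Chen, Liu and Ma \cite{CLM}. Their Theorem~1 is a state evolution for OAMP. They observe that one spike can create several outliers, combine these optimally by estimating their relative signs, and prove in their Theorem~2 a state evolution for OAMP started from the combination. Replica predictions for the same rank-one model appear in \cite{CSB}. The extension to finite rank is posed as a question in \cite{CLM}.

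The results on spectrally initialized AMP that we know of require a fixed rank. Montanari and Venkataramanan \cite{MV} treat Gaussian noise and handle repeated spikes conditionally on an unknown random matrix. Zhong, Wang and Fan \cite{ZWF} treat RI noise with distinct and sufficiently large spikes. For growing rank, outliers were studied in \cite{Huang}. Pourkamali, Barbier and Macris \cite{PBM} conjectured that, under Gaussian noise, the rank-one information-theoretic formulas persist at all sublinear ranks, and they proposed a decimation AMP. The mutual information at slowly growing rank was obtained in \cite{BKR}.

Higher rank raises two difficulties. First, the covariance matrices in the conditioning argument have growing size and may be nearly singular. Second, when spikes are equal or close, a singular vector of $\bm Y$ mixes many signal columns. The finitely many unknown signs of \cite{CLM} are then replaced by order $r^2$ unknown real parameters.

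\paragraph{Our Contributions.}
\begin{itemize}
\item \textbf{State evolution at every sublinear rank.} Theorem~\ref{thm:SE} covers all $r=o(N)$, with denoisers that may couple all columns. It needs no density for the noise spectrum, no gaps between spikes and no nondegeneracy of covariances. The range of $r$ is optimal.
\item \textbf{Optimal spectral estimation with multiple spikes.} For independent non-Gaussian entries, Theorem~\ref{thm:spec} recovers the optimal combination of outliers for each signal column, at all $r=o(N)$ and without knowing $\Theta$. For a subgaussian prior with nonzero excess kurtosis, polynomial time suffices for all but a vanishing fraction of the columns when $r=o(\sqrt N/\log^2N)$. Proposition~\ref{prop:low} gives low-degree evidence that the exponent cannot be improved. Proposition~\ref{prop:dep} treats dependent coordinates at fixed rank.
\item \textbf{Spectrally initialized OAMP.} Theorem~\ref{thm:init} gives the state evolution started from these estimators. With independent entries, the error per column is the same as if each spike had been observed alone.
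\end{itemize}

Several tools come from earlier work. We use Haar conditioning \cite{RSF,Tak}, and express state evolution as a Gaussian coupling in the spirit of \cite{LW,Ree}. Treating the spectral step as an OAMP step is an idea of \cite{CLM}. Resolving a rotation through non-Gaussianity is the principle of independent component analysis \cite{Com}; see \cite{RZ} for its use after PCA and \cite{AY} for its computational limits with i.i.d.\ samples. Our tensor rounding follows Schramm and Steurer \cite{SS}. The lower bound adapts the standard calculation for a hidden non-Gaussian direction \cite{DKS,MW}.

\paragraph{Notation.} Bold symbols have $M$, $N$ or $M+N$ rows. Sans-serif symbols are random \emph{row} vectors. We write $\langle h\rangle_\mu=\int h\,d\mu$, and $\|\cdot\|_\op$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and trace norms. Limits of random quantities are in probability. In a matrix identity, $o(1)$ refers to the operator norm. Constants $C$ do not depend on $N$.

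\section{Preliminaries}

\subsection{Model and assumptions}

\begin{assumption}\label{as:main}
All objects except $\delta$, $\mu$ and $C$ may depend on $N$.
\begin{enumerate}
\item[(a)] $M\le N$, $M/N\to\delta\in(0,1]$, $1\le r=o(N)$, and $0\le\theta_j\le C$.
\item[(b)] The signals may come with side information $\bm a,\bm b$. All rows of $(\bm U_*,\bm a)$ and $(\bm V_*,\bm b)$ are independent; deterministic rows are allowed. Let $(\sv U_*,\sv A)$ and $(\sv V_*,\sv B)$ be uniformly chosen rows. Then
\[
\E\,\sv U_*^\T\sv U_*=I_r,\qquad \E\|\sv U_*\|^4\le Cr^2,\qquad \bm U_*^\T\bm U_*/M=I_r+o(1),
\]
and likewise for $\bm V_*$.
\item[(c)] $\bm W=\bm O_1\bm\Sigma_W\bm O_2^\T$, where $\bm O_1,\bm O_2$ are Haar orthogonal and independent of each other, the signals and the side information. The rectangular diagonal matrix $\bm\Sigma_W$ is deterministic, $\|\bm W\|_\op\le C$, and the spectral distribution of $\bm W\bm W^\T$ converges weakly to $\mu$. Put $\tilde\mu=\delta\mu+(1-\delta)\delta_{\{0\}}$.
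\end{enumerate}
\end{assumption}

Part (b) holds, for example, for independent, uniformly subgaussian entries of mean zero and variance one.

\begin{definition}[Asymptotic equivalence]
For matrices with $O(r)$ columns, $\bm X\simeq\bm X'$ means $\|\bm X-\bm X'\|_F^2/(Nr)\to0$.
\end{definition}

\subsection{Signal--eigenspace spectral measures}

Let $s_1(z)=\langle z/(z^2-\lambda)\rangle_\mu$ and $s_2(z)=\langle z/(z^2-\lambda)\rangle_{\tilde\mu}$. Set
\[
\widehat{\bm Y}=\begin{bmatrix}0&\bm Y\\ \bm Y^\T&0\end{bmatrix},\qquad
\bm E=\begin{bmatrix}\bm U_*/\sqrt M&0\\0&\bm V_*/\sqrt N\end{bmatrix}.
\]

\begin{lemma}\label{lem:nu}
For each $\theta\ge0$ there is a positive semidefinite $2\times2$ matrix measure $\nu_\theta$ on $\R$, of total mass $I_2$, with
\begin{equation}\label{eq:nu}
\int\frac{d\nu_\theta(x)}{z-x}=\frac1{1-\theta^2s_1s_2}\begin{bmatrix}s_1&\theta s_1s_2\\ \theta s_1s_2&s_2\end{bmatrix}.
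\end{equation}
Let $\nu$ be the $2r\times2r$ matrix measure that equals $\nu_{\theta_j}$ on the coordinates $(j,r+j)$ and vanishes elsewhere. Under Assumption~\ref{as:main}, $\bm E^\T h(\widehat{\bm Y})\bm E=\int h\,d\nu+o(1)$ for every continuous $h:\R\to\R$.
\end{lemma}
\seeapp{app:spectral}

\subsection{Outlier behavior}

Let $\mathcal B=\{0\}\cup\{\sqrt\lambda:\lambda\in\supp\mu\}$ and $\mathcal K(\theta)=\{\sigma\in(0,\infty)\setminus\mathcal B:\theta^2s_1(\sigma)s_2(\sigma)=1\}$.

\begin{assumption}[Supercritical spikes]\label{as:out}
The largest distance from an eigenvalue of $\bm W\bm W^\T$ to $\supp\mu$ tends to zero. All $\theta_j$ lie in a fixed compact set $\mathcal T\subset(0,\infty)$. Each $\mathcal K(\theta)$, $\theta\in\mathcal T$, is nonempty, and their union $\mathcal K$ is at positive distance from $\mathcal B$.
\end{assumption}

For $\mathcal T=\{\theta\}$ this is the outlier condition of \cite{CLM}. Fix a finite union $\mathcal I\supset\mathcal K$ of bounded open intervals whose closure avoids $\mathcal B$ and satisfies $s_1s_2>0$. On it define
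\[
\vartheta=(s_1s_2)^{-1/2},\qquad \psi=\vartheta s_2 .
\]
By \eqref{eq:nu}, $\nu_\theta$ is supported on $\pm(\mathcal B\cup\mathcal K(\theta))$. At $\sigma\in\mathcal K(\theta)$ we have $\vartheta(\sigma)=\theta$, and taking the residue gives
\begin{equation}\label{eq:atom}
2\nu_\theta(\{\sigma\})=w_\sigma\begin{bmatrix}1&\psi(\sigma)\\ \psi(\sigma)&\psi(\sigma)^2\end{bmatrix}\quad\text{for some }w_\sigma>0 .
\end{equation}
Put $w_u(\theta)=\sum_{\sigma\in\mathcal K(\theta)}w_\sigma$ and $w_v(\theta)=\sum_{\sigma\in\mathcal K(\theta)}w_\sigma\psi(\sigma)^2$. Both lie in $(0,1]$. They are continuous on $\mathcal T$, because $\nu_\theta$ is weakly continuous in $\theta$ and does not charge $\partial\mathcal I$.

Let $D$ be the $d\times d$ diagonal matrix of the singular values of $\bm Y$ in $\mathcal I$. Let the columns of $\bm X_u$ and $\bm X_v$ be the corresponding left and right singular vectors, scaled to norms $\sqrt M$ and $\sqrt N$. The unobserved overlaps are the $d\times r$ matrices
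\[
B_u=\bm X_u^\T\bm U_*/M,\qquad B_v=\bm X_v^\T\bm V_*/N .
\]
Finally, let $\Psi_u(x)=e^{\|x\|^2/2}\,\E e^{\mathrm i\sv U_*x}$ for $x\in\R^r$, and define $\Psi_v$ from $\sv V_*$ in the same way.

\begin{lemma}\label{lem:out}
Under Assumptions~\ref{as:main} and~\ref{as:out}, $d=O(r)$ and the following hold.
\begin{enumerate}
\item $B_u^\T B_u=w_u(\Theta)+o(1)$, $B_v^\T B_v=w_v(\Theta)+o(1)$, and
\[
\vartheta(D)B_u=B_u\Theta+o(1),\qquad B_v=\psi(D)B_u+o(1).
\]
\item With probability tending to one, $\bm X_u=\bm\Xi A$, where $\bm\Xi=[\bm U_*,\bm G]$ and $\bm G$ is a standard Gaussian matrix with $O(r)$ columns, independent of $\bm U_*$. The matrix $A$ may depend on $\bm\Xi$. It satisfies $A^\T A=I_d+o(1)$, and its first $r$ rows form $B_u^\T+o(1)$.
\item For each fixed $L$,
\begin{equation}\label{eq:cf}
\sup_{\|c\|\le L}\Big|\frac1M\sum_{i=1}^Me^{\mathrm i(\bm X_uc)_i}-e^{-\|c\|^2/2}\,\Psi_u(B_u^\T c)\Big|\to0 ,
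\end{equation}
and likewise in the $v$-channel.
\end{enumerate}
\end{lemma}
\seeapp{app:spectral}

\section{Orthogonal Approximate Message Passing Algorithms}

For a symmetric matrix $\bm S=\sum_i\lambda_i\bm p_i\bm p_i^\T$ and a function $F:\R\to\R^{r\times r}$, write $F(\bm S)\bullet\bm X=\sum_i\bm p_i\bm p_i^\T\bm XF(\lambda_i)$.

\begin{definition}[OAMP algorithm]
The iterates $\bm U_t\in\R^{M\times r}$ and $\bm V_t\in\R^{N\times r}$ are
\begin{align*}
\bm U_t&=F_t(\bm Y\bm Y^\T)\bullet f_t(\bm U_{<t};\bm a)+\tilde F_t(\bm Y\bm Y^\T)\bullet\bm Yg_t(\bm V_{<t};\bm b),\\
\bm V_t&=G_t(\bm Y^\T\bm Y)\bullet g_t(\bm V_{<t};\bm b)+\tilde G_t(\bm Y^\T\bm Y)\bullet\bm Y^\T f_t(\bm U_{<t};\bm a),
\end{align*}
where $f_t$ and $g_t$ act row by row and take values in $\R^r$.
\end{definition}

\paragraph{State evolution random variables.} Let $\sv U_t=\sv U_*\Lambda_{u,t}+\sv Z_{u,t}$, where the $\sv Z_{u,t}$ are centered, jointly Gaussian and independent of $(\sv U_*,\sv A)$, with $\E\,\sv Z_{u,s}^\T\sv Z_{u,t}=\Sigma_{u,st}$. Put
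\[
\sv F_t=f_t(\sv U_{<t};\sv A),\qquad \alpha_t=\E\,\sv U_*^\T\sv F_t,\qquad \Gamma^f_{st}=\E\,\sv F_s^\T\sv F_t-\alpha_s^\T\alpha_t .
\]
Define $\sv V_t,\sv G_t,\beta_t,\Gamma^g_{st}$ in the same way. Introduce the $2r\times r$ matrices
\[
H_{u,t}(x)=\begin{bmatrix}\alpha_tF_t(x^2)\\ \delta^{-1/2}x\beta_t\tilde F_t(x^2)\end{bmatrix},\quad
H_{v,t}(x)=\begin{bmatrix}\delta^{1/2}x\alpha_t\tilde G_t(x^2)\\ \beta_tG_t(x^2)\end{bmatrix},\quad
H_{u,0}=\begin{bmatrix}I_r\\0\end{bmatrix},\quad H_{v,0}=\begin{bmatrix}0\\I_r\end{bmatrix}.
\]
The recursion is
\begin{equation}\label{eq:SE}
\begin{aligned}
\Lambda_{u,t}&=\int H_{u,0}^\T\,d\nu\,H_{u,t},\qquad \Lambda_{v,t}=\int H_{v,0}^\T\,d\nu\,H_{v,t},\\
\Sigma_{u,st}&=\int H_{u,s}^\T\,d\nu\,H_{u,t}-\Lambda_{u,s}^\T\Lambda_{u,t}+\big\langle F_s^\T\Gamma^f_{st}F_t+\lambda\tilde F_s^\T\Gamma^g_{st}\tilde F_t\big\rangle_\mu,\\
\Sigma_{v,st}&=\int H_{v,s}^\T\,d\nu\,H_{v,t}-\Lambda_{v,s}^\T\Lambda_{v,t}+\big\langle G_s^\T\Gamma^g_{st}G_t+\lambda\tilde G_s^\T\Gamma^f_{st}\tilde G_t\big\rangle_{\tilde\mu}.
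\end{aligned}
\end{equation}
For $r=1$ this is the recursion of \cite{CLM}, whose cross measure $\nu_3$ is $\sqrt\delta/(1+\delta)$ times the off-diagonal entry of $\nu_\theta$.

\paragraph{Regularity and orthogonality constraints.} The denoisers may depend on $N$. We require the following, uniformly in $N$.
\begin{itemize}
\item The matrix denoisers are bounded and equicontinuous in operator norm on compact sets. They are \emph{trace-free}: $\langle F_t\rangle_\mu=0$ and $\langle G_t\rangle_{\tilde\mu}=0$.
\item The map $f_t$ is Lipschitz in the iterates for the Euclidean norm, uniformly in the side information. It satisfies $\|\E\,\sv F_t^\T\sv F_t\|_\op\le C$ and $\E\|\sv F_t\|^4\le Cr^2$. It is \emph{divergence-free}: $\E\,\sv Z_{u,s}^\T\sv F_t=0$ for $s<t$. The same holds for $g_t$.
\end{itemize}

\begin{theorem}[State evolution]\label{thm:SE}
Under Assumption~\ref{as:main}, fix $T$. On an extension of the probability space,
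\[
\bm U_t\simeq\bm U_*\Lambda_{u,t}+\bm Z_{u,t},\qquad \bm V_t\simeq\bm V_*\Lambda_{v,t}+\bm Z_{v,t}\qquad(t\le T).
\]
Here the rows of $(\bm Z_{u,t})_{t\le T}$ and $(\bm Z_{v,t})_{t\le T}$ are independent copies of $(\sv Z_{u,t})_{t\le T}$ and $(\sv Z_{v,t})_{t\le T}$, independent of the signals and the side information.
\end{theorem}
\seeapp{app:SE}

\begin{remark}[The range of ranks is optimal]
Let $r/M\to\varrho>0$ and $\Theta=\theta I_r$ with $\theta>0$. Let $\bm U_*,\bm V_*$ and $\bm b\in\R^{N\times r}$ be independent standard Gaussian matrices. For the OAMP step $\bm U_1=\bm Y\bm b$, \eqref{eq:SE} predicts $\|\bm U_1\|_F^2/(Mr)\to\langle\lambda\rangle_\mu$. The true limit is $\lim\|\bm Y\|_F^2/M=\langle\lambda\rangle_\mu+\varrho\theta^2$.
\end{remark}

\section{Optimal Spectral Estimation Under Multiple Spikes}

\subsection{Oracle spectral estimators}

The combination of outlier singular vectors that is best aligned with a signal column is the projection of that column on their span. The analogue of the oracle estimator of \cite{CLM} is therefore
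\[
\bm U_\ora=\bm X_uB_u,\qquad \bm V_\ora=\bm X_vB_v .
\]
By Lemma~\ref{lem:out}(1), it suffices to estimate $B_u$. So only one of the two priors needs to be non-Gaussian, and we take it to be that of $\bm U_*$.

\subsection{Data-driven estimators at growing rank}

\begin{assumption}[Independent entries]\label{as:ind}
Let $\pi_u,\pi_v$ be fixed laws of mean zero, variance one and finite fourth moment, with $\pi_u$ non-Gaussian. All signal entries are independent. Those of $\bm V_*$ have law $\pi_v$. Those of $\bm U_*$ have law $\pi_u$ in a nonempty set $J\subset[r]$ of columns, and are standard Gaussian in the other columns.
\end{assumption}

The main case is $J=[r]$. A list of triples $(\hat{\bm u},\hat{\bm v},\hat\theta)$ \emph{recovers $J'$ to accuracy $\varepsilon$} if it can be indexed by $J'$ so that, for some signs $\varsigma_j$,
\[
\frac{\|\varsigma_j\hat{\bm u}_j-\bm U_\ora e_j\|}{\sqrt M}+\frac{\|\varsigma_j\hat{\bm v}_j-\bm V_\ora e_j\|}{\sqrt N}+|\hat\theta_j-\theta_j|\le\varepsilon\qquad(j\in J').
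\]
When $\pi_u$ is subgaussian, let $k$ be the least order $\ge3$ at which it has a nonzero cumulant. Running times count real arithmetic operations, singular value decompositions and evaluations of known functions.

\begin{theorem}[Recovery of the oracle estimator]\label{thm:spec}
Under Assumptions~\ref{as:main}--\ref{as:ind}, there are $\varepsilon_N\to0$ and two estimators, using only $\bm Y,\mu,\delta,\mathcal T,\pi_u,\pi_v$, such that with probability tending to one:
\begin{enumerate}
\item[(a)] For every $r=o(N)$, the first recovers $J$ to accuracy $\varepsilon_N$, in time $N^{O(r)}$.
\item[(b)] If $\pi_u$ is subgaussian and $r^{\lceil k/2\rceil}(\log N)^k=o(N)$, the second recovers a set $J'\subset J$ with $|J'|\ge(1-\varepsilon_N)|J|$ to accuracy $\varepsilon_N$. It is randomized and runs in polynomial time.
\end{enumerate}
If $\pi_u$ or $\pi_v$ is asymmetric, then all $\varsigma_j=1$.
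\end{theorem}
\begin{proof}See Appendices~\ref{app:search} and~\ref{app:poly}.\end{proof}

Both estimators look for the unit vectors $c_j=B_ue_j/\|B_ue_j\|$. The first searches for combinations of outliers that have the predicted empirical law. The second decomposes the empirical cumulant tensor of the rows of $\bm X_u$. Given a unit vector $c$, let $\theta(c)$ be a point of $\mathcal T$ nearest to $c^\T\vartheta(D)c$. The output is
\begin{equation}\label{eq:output}
\hat\theta=\theta(c),\qquad \hat{\bm u}=w_u(\hat\theta)^{1/2}\bm X_uc,\qquad \hat{\bm v}=w_u(\hat\theta)^{1/2}\bm X_v\psi(D)c .
\end{equation}

\subsection{A low-degree lower bound}

For even $k$, which includes every symmetric subgaussian non-Gaussian prior, part (b) reaches $r=o(N^{2/k}/\log^2N)$. The next result matches this exponent.

\begin{proposition}\label{prop:low}
Under Assumptions~\ref{as:main}--\ref{as:ind}, let $\Theta=\theta I_r$, let $\pi_u$ be subgaussian and let $\pi_v$ be Gaussian. Let $\mathbb P$ be the model with $J=\{1\}$, and let $\mathbb Q$ be the model in which all columns are Gaussian.
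\begin{enumerate}
\item A polynomial-time estimator that, under $\mathbb P$, recovers $J$ to accuracy $o(1)$ with probability tending to one yields a polynomial-time test of $\mathbb P$ against $\mathbb Q$ with vanishing error.
\item If $N\ell^{k/2-1}=o(r^{k/2})$, then $|\E_{\mathbb P}p-\E_{\mathbb Q}p|\le o(1)\operatorname{Var}_{\mathbb Q}(p)^{1/2}$, uniformly over polynomials $p(\bm Y)$ of degree at most $\ell$.
\end{enumerate}
\end{proposition}
\seeapp{app:low}

\subsection{Dependent coordinates at fixed rank}

A prior has a \emph{Gaussian component} if, for some unit vector $e$, the variable $\sv U_*e$ is standard Gaussian and independent of $\sv U_*(I-ee^\T)$. Let $\mathbb G$ be the compact group of orthogonal matrices $K$ such that $K\Theta=\Theta K$, $\sv U_*K\overset d=\sv U_*$ and $\sv V_*K\overset d=\sv V_*$. Multiplying both signals by $K\in\mathbb G$ changes neither $\bm Y$ nor the priors, so this ambiguity cannot be removed.

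\begin{proposition}\label{prop:dep}
Under Assumptions~\ref{as:main} and~\ref{as:out}, let the rows of each signal be i.i.d. Suppose that $r$, $\Theta$ and the priors are fixed and known, and that $\sv U_*$ has no Gaussian component. Then a polynomial-time estimator satisfies $\hat{\bm U}\simeq\bm U_\ora K$ and $\hat{\bm V}\simeq\bm V_\ora K$ for a random $K\in\mathbb G$.
\end{proposition}
\seeapp{app:dep}

\section{OAMP Algorithm with Spectral Initialization}

Let $\chi(\lambda)$ be continuous, equal to $1$ when $\sqrt\lambda\in\mathcal K$ and to $0$ when $\sqrt\lambda\notin\mathcal I$. Call an OAMP algorithm \emph{oracle-initialized} if
\[
\sv F_1=\sv U_*,\qquad \sv G_1=\sv V_*,\qquad F_1=G_1=\chi I_r,\qquad \tilde F_1=\tilde G_1=0,
\]
and its later steps use no side information. The first step takes the signals as side information and is trace-free. By Lemma~\ref{lem:nu} it produces $(\bm U_\ora,\bm V_\ora)$ up to $\simeq$. We now replace this step by a data-driven one.

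A \emph{column-wise scheme} is a family $(\mathcal A_\theta)_{\theta\in\mathcal T}$, independent of $N$, of oracle-initialized rank-one algorithms for the priors $\pi_u,\pi_v$ and strength $\theta$. We require that the denoisers be jointly continuous in $\theta$ and their arguments, that $f_t,g_t$ be Lipschitz uniformly in $\theta$, and that $\E\sv F_t=\E\sv G_t=0$. If both priors are symmetric, we also require $f_t,g_t$ to be odd.

\begin{theorem}[State evolution of spectrally initialized OAMP]\label{thm:init}
Let Assumptions~\ref{as:main} and~\ref{as:out} hold, and fix $T$.
\begin{enumerate}
\item[(a)] Let Assumption~\ref{as:ind} hold with $J=[r]$. Take a column-wise scheme and either estimator of Theorem~\ref{thm:spec}, within its range of ranks. For each triple, run $\mathcal A_{\hat\theta}$ on $\bm Y$ from the first iterate $(\hat{\bm u},\hat{\bm v})$. Collect the iterates in $\tilde{\bm U}_t,\tilde{\bm V}_t$, padded with zeros to $r$ columns. Then, for a random signed permutation matrix $K$,
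\[
\tilde{\bm U}_tK\simeq\bm U_*\Lambda_{u,t}+\bm Z_{u,t},\qquad \tilde{\bm V}_tK\simeq\bm V_*\Lambda_{v,t}+\bm Z_{v,t}\qquad(t\le T),
\]
with Gaussian matrices as in Theorem~\ref{thm:SE}. All the matrices in \eqref{eq:SE} are diagonal, and their $j$th entries follow the rank-one state evolution of $\mathcal A_{\theta_j}$.
\item[(b)] In the setting of Proposition~\ref{prop:dep}, run any oracle-initialized algorithm that is independent of $N$ from the first iterate $(\hat{\bm U},\hat{\bm V})$. The empirical law of the rows of $(\bm U_*K,\tilde{\bm U}_1,\dots,\tilde{\bm U}_T)$ converges in Wasserstein-2 distance to the law of $(\sv U_*,\sv U_1,\dots,\sv U_T)$. The same holds in the $v$-channel.
\end{enumerate}
\end{theorem}
\seeapp{app:init}

\begin{remark}[Relation to the rank-one algorithm]
The optimal iterate denoisers of \cite{CLM} are linear combinations of the posterior mean and the identity. They are centered for centered priors and odd for symmetric ones. Part (a) thus applies to the optimal algorithm of \cite{CLM} whenever its denoisers have the stated regularity. For finite $\mathcal T$, in particular for equal spikes, continuity in $\theta$ is automatic. The mean squared error of the estimate of $\bm U_*$ is then the average of the $r$ rank-one errors, up to $o(1)$.
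\end{remark}

\section{Conclusions and Future Work}

The state evolution of OAMP and its optimal spectral initialization both extend to all sublinear ranks. Three questions are not settled here.
\begin{itemize}
\item \textbf{Odd cumulants.} For odd $k$, Theorem~\ref{thm:spec}(b) reaches the exponent $2/(k+1)$, while the lower bound starts at $2/k$.
\item \textbf{Hardness without Gaussian columns.} Proposition~\ref{prop:low} concerns low-degree tests and uses Gaussian columns. We prove no lower bound for $J=[r]$.
\item \textbf{Dependent priors at growing rank.} Theorem~\ref{thm:SE} covers them, but our data-driven initializer for them requires fixed rank.
\end{itemize}

\appendix

\section{Proofs for Preliminaries and Spectral Analysis}\label{app:spectral}

\subsection{Haar conditioning}

A \emph{frame} is an $M\times m$ matrix with Gram matrix $MI_m$; in the $v$-channel, $M$ is replaced by $N$. All frames below have $m=O(r)$. The \emph{polar frame} of a matrix is $\sqrt M$ times its polar isometry. It is a nearest frame in Frobenius norm.

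Let $\mathcal D$ be the $\sigma$-field generated by the signals, the side information, $\bm O_1^\T\bm U_*$ and $\bm O_2^\T\bm V_*$. The matrix $\bm O_1^\T\bm Y\bm O_2$ is $\mathcal D$-measurable. Multiplying its singular bases by $\bm O_1$ and $\bm O_2$ gives a full singular value decomposition $\bm Y=\bm P\bm\Sigma\bm Q^\T$. The ordered singular values $\sigma_i$ and the matrices $\bm P^\T\bm U_*$, $\bm Q^\T\bm V_*$ are $\mathcal D$-measurable. Given $\mathcal D$, the matrices $\bm P$ and $\bm Q$ are independent and Haar subject to these two linear constraints.

\begin{fact}[{\cite[Lemma 4]{RSF}, \cite{Tak}}]\label{fact:haar}
Suppose that, given a $\sigma$-field $\mathcal G$, the matrix $\bm P$ is Haar subject to $\bm P^\T\bm L=\tilde{\bm L}$, for $\mathcal G$-measurable frames $\bm L,\tilde{\bm L}$. Let $\bm X$ be a $\mathcal G$-measurable frame orthogonal to $\bm L$. Then $\bm P^\T\bm X$ is a uniform frame orthogonal to $\tilde{\bm L}$. Given also this frame, $\bm P$ is Haar subject to both constraints.
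\end{fact}

On an extension of the space, we can therefore write $\bm P^\T\bm X$ as the polar frame of the projection onto $\tilde{\bm L}^\perp$ of a standard Gaussian matrix $\bm G$. This matrix is independent of $\mathcal G$ and reveals nothing further about $\bm P$. Since $r=o(M)$, the usual bounds on Gaussian singular values give $\|\bm P^\T\bm X-\bm G\|_\op=o(\sqrt M)$. The roles of $\bm P$ and $\bm P^\T$ can be exchanged throughout.

\subsection{Proof of Lemma~\ref{lem:nu}}

Fix $z$ with $\Im z>0$. Let $\bm R=(z-\widehat{\bm W})^{-1}$, where $\widehat{\bm W}$ is the dilation of $\bm W$. Condition on the signals. For a unit vector $x\in\R^{2r}$, the quantity $x^\T\bm E^\T\bm R\bm Ex$ is a bounded quadratic form in two independent uniform unit vectors. By concentration on the sphere, it deviates from its mean by $\varepsilon$ with probability at most $Ce^{-cN\varepsilon^2}$. A union bound over a net of $9^{2r}$ points, for the real and imaginary parts, gives
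\[
\bm E^\T\bm R\bm E=\diag(s_1I_r,s_2I_r)+o(1).
\]
With $\mathcal J=\left[\begin{smallmatrix}0&\Theta\\ \Theta&0\end{smallmatrix}\right]$, the resolvent identity gives
\[
\bm E^\T(z-\widehat{\bm Y})^{-1}\bm E=(I-\bm E^\T\bm R\bm E\mathcal J)^{-1}\bm E^\T\bm R\bm E .
\]
Both $s_1$ and $s_2$ have negative imaginary part, so $s_1s_2\notin[0,\infty)$. Hence $1-\theta_j^2s_1s_2$ is bounded away from zero uniformly in $j$. Up to $o(1)$, the right side is the direct sum of the blocks \eqref{eq:nu}.

Taking $r=1$ and a weak limit of the spectral measures shows that $\nu_\theta$ exists and has mass $I_2$. Its support is bounded uniformly over bounded $\theta$. Finally, the real and imaginary parts of resolvents span a dense subspace of the continuous functions on a compact interval. This proves the claim for every $h$. \qed

\subsection{Proof of Lemma~\ref{lem:out}}

For large $N$, the matrix $\widehat{\bm W}$ has no eigenvalue in $\mathcal I$. As $\widehat{\bm Y}-\widehat{\bm W}$ has rank at most $2r$, each interval of $\mathcal I$ contains at most $2r$ eigenvalues of $\widehat{\bm Y}$. So $d\le d_0$ for a deterministic $d_0=O(r)$.

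\paragraph{Claim 1.} Let $h$ be continuous on the closure of $\mathcal I$. The function $h\mathbf 1_{\mathcal I}$ lies between two continuous functions that agree on $\pm(\mathcal B\cup\mathcal K)$. Lemma~\ref{lem:nu} thus gives
\[
[B_u,B_v]^\T h(D)[B_u,B_v]=2\int_{\mathcal I}h\,d\nu+o(1).
\]
The choice $h=1$ gives the first two identities. For the others, expand the Gram matrices of $\vartheta(D)B_u-B_u\Theta$ and $B_v-\psi(D)B_u$. Both are $o(1)$ by \eqref{eq:atom}.

\paragraph{Claim 2.} The span of $\bm P^\T\bm X_u$ is $\mathcal D$-measurable. It lies in the span of $\bm P^\T\bm U_*$ and a $\mathcal D$-measurable frame with $d_0$ columns orthogonal to $\bm P^\T\bm U_*$. Apply Fact~\ref{fact:haar} to this frame. It shows that the columns of $\bm X_u$ lie in the span of $\bm\Xi=[\bm U_*,\bm G]$. Moreover, $\bm\Xi^\T\bm\Xi/M=I+o(1)$. The properties of $A$ now follow from $\bm X_u^\T\bm X_u=MI_d$ and $\bm U_*^\T\bm X_u=MB_u^\T$.

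\paragraph{Claim 3.} Let $\xi_i$ be the rows of $\bm\Xi$. Symmetrization and the contraction inequality, applied to $\cos-1$ and $\sin$, give
\[
\E\sup_{\|x\|\le2L}\Big|\frac1M\sum_i\big(e^{\mathrm i\xi_ix}-\E e^{\mathrm i\xi_ix}\big)\Big|\le CL\sqrt{(r+d_0)/M}\to0 .
\]
The average of $\E e^{\mathrm i\xi_ix}$ is $e^{-\|x\|^2/2}\Psi_u(x_1,\dots,x_r)$. Since $\E\,\sv U_*^\T\sv U_*=I_r$, the function $\Psi_u$ is Lipschitz on bounded sets, uniformly in $r$. Substitute $x=Ac$ and use Claim 2. \qed

\section{Proof of Theorem~\ref{thm:SE}}\label{app:SE}

We describe the $u$-channel. The $v$-channel is treated in parallel, and its objects carry primes. Conditioning on both channels leaves $\bm P$ and $\bm Q$ independent.

For matrices with $O(r)$ rows and columns, write $S\sim S'$ if $\|S-S'\|_*=o(r)$. We use the inequalities
\begin{equation}\label{eq:ineq}
\|\E\,\sv X^\T\sv Y\|_*\le\|\sv X\|_{L^2}\|\sv Y\|_{L^2},\qquad \|S_1^{1/2}-S_2^{1/2}\|_F^2\le\|S_1-S_2\|_*\quad(S_1,S_2\succeq0).
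\end{equation}
The second is the Powers--St{\o}rmer inequality. Together with the polar decomposition it gives:
\begin{quote}
$(\ast)$ If $C$ has at least as many rows as columns and $C^\T C\sim\Sigma\succeq0$, then some $\bar C$ satisfies $\bar C^\T\bar C=\Sigma$ and $\|C-\bar C\|_F^2=o(r)$.
\end{quote}

Write $f_t(\bm U_{<t};\bm a)=\bm U_*\alpha_t+\bm f_t^\perp$ and $g_t(\bm V_{<t};\bm b)=\bm V_*\beta_t+\bm g_t^\perp$. The matrices $\alpha_t,\beta_t$ have bounded operator norm. By linearity, $\bm U_t=\bm S_t+\bm N_t$, where $\bm S_t$ comes from $(\bm U_*\alpha_t,\bm V_*\beta_t)$ and $\bm N_t$ from $(\bm f_t^\perp,\bm g_t^\perp)$.

\subsection{The signal part}

Put $\bm S=[\bm S_1,\dots,\bm S_T]$, and concatenate $H_{u,t}$ and $\Lambda_{u,t}$ into $H$ and $\Lambda$. Up to replacing $M/N$ by $\delta$, row $i$ of $\bm P^\T\bm S$ is
\[
\sqrt M\,\big(\bm p_i^\T\bm U_*/\sqrt M,\ \bm q_i^\T\bm V_*/\sqrt N\big)H(\sigma_i).
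\]
Thus $\bm P^\T\bm S$ is $\mathcal D$-measurable. The eigenvectors of $\widehat{\bm Y}$ are $(\bm p_i,\pm\bm q_i)/\sqrt2$ for $i\le M$ and $(0,\bm q_i)$ for $i>M$. Hence $\bm U_*^\T\bm S/M$ and $\bm S^\T\bm S/M$ are the integrals $\int H_{u,0}^\T\,d\nu_N\,H$ and $\int H^\T\,d\nu_N\,H$, where $\int h\,d\nu_N=\bm E^\T h(\widehat{\bm Y})\bm E$.

By equicontinuity, $H$ is uniformly within $\varepsilon$ in operator norm of a finite sum $\sum_lh_l(x)H(x_l)$, where the partition of unity $(h_l)$ does not depend on $N$. Lemma~\ref{lem:nu} applies to this sum. The remainder $\Delta$ satisfies $\Tr\int\Delta^\T d\nu\,\Delta\le Cr\varepsilon^2$, and likewise for $\nu_N$. By the Bessel and Cauchy--Schwarz inequalities, letting $\varepsilon\to0$ gives
\[
\|\bm U_*^\T\bm S/M-\Lambda\|_F^2=o(r),\qquad \bm S^\T\bm S/M\sim\int H^\T d\nu\,H .
\]
So the projection of $\bm S$ on the span of $\bm U_*$ is $\simeq\bm U_*\Lambda$. The normalized Gram matrix of the residual is $\sim\Sigma_0:=\int H^\T d\nu\,H-\Lambda^\T\Lambda$.

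Write this residual as $\bm P\tilde{\bm X}_0$ times the square root of its normalized Gram matrix. Here $\tilde{\bm X}_0$ is a $\mathcal D$-measurable frame with $Tr$ columns, orthogonal to $\bm P^\T\bm U_*$. Fact~\ref{fact:haar} and \eqref{eq:ineq} give a standard Gaussian matrix $\bm\omega_0$, independent of $\mathcal D$, with
\begin{equation}\label{eq:signal}
\bm S\simeq\bm U_*\Lambda+\bm\omega_0\Sigma_0^{1/2}.
\end{equation}

\subsection{Three tools}

\paragraph{(i) Approximate queries.} In Fact~\ref{fact:haar}, suppose only that $[\bm L,\bm X]$ is equivalent to a $\mathcal G$-measurable frame $[\bm L_1,\bm X_1]$. The projection of $\bm X_1$ on the span of $\bm L$ has norm
\[
\|(\bm L-\bm L_1)^\T\bm X_1\|_F/\sqrt M\le\|\bm L-\bm L_1\|_F .
\]
Removing this projection and taking a polar frame gives a frame that is orthogonal to $\bm L$ and equivalent to $\bm X$. Applying Fact~\ref{fact:haar} to it yields a new Gaussian matrix $\bm G\simeq\bm P^\T\bm X$. The new constraint relates frames equivalent to $[\bm L,\bm X]$ and $[\tilde{\bm L},\bm G]$.

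\paragraph{(ii) Nearly orthonormal matrices.} Let $\bm X$ have independent rows $x_i$ with $M^{-1}\sum_i\E x_i^\T x_i=I$ and $M^{-1}\sum_i\E\|x_i\|^4=o(Nr)$. Then $\E\|\bm X^\T\bm X/M-I\|_F^2=o(r)$, so $\bm X$ is equivalent to its polar frame. Suppose also that the rows are centered and independent of $\mathcal D$, with $\max_i\E\|x_i\|^2=o(N)$. Then the projection of $\bm X$ on any $\mathcal D$-measurable subspace of dimension $O(r)$ has expected squared norm $o(Nr)$.

\paragraph{(iii) Regularized Gram--Schmidt.} Let $\sv y_1,\dots,\sv y_T$ be random rows in $\R^r$ with $\|\E\,\sv y_t^\T\sv y_t\|_\op\le C$. We build a row $\phi$ whose coordinates are orthonormal in $L^2$, starting from the empty row. At step $t$, form the residual $\sv y_t-\phi\,\E[\phi^\T\sv y_t]$ and diagonalize its second-moment matrix. Discard the directions with eigenvalue at most $\eta$. Normalize the others and append them to $\phi$. Then
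\[
\E\|\sv y_t-\phi R_t\|^2\le\eta r,\qquad \|R_t\|_\op\le C,\qquad \|\phi\|\le C\eta^{-T/2}\sum_t\|\sv y_t\| .
\]
The matrices $R_t$ are deterministic and are padded with zeros as $\phi$ grows. The coordinates of $\phi$ are linear combinations of those of the $\sv y_t$. We let $\eta\to0$ so slowly that $\eta^{-2T}r=o(N)$. A bound $\E\|\sv y_t\|^4\le Cr^2$ then gives $\E\|\phi\|^4=o(Nr)$.

\subsection{The induction}

Before round $t$ we have drawn independent standard Gaussian matrices $\bm\omega=[\bm\omega_0,\bm\omega_1]$, $\bm\zeta$, $\bm\omega'$ and $\bm\zeta'$. They are independent of $\mathcal D$ and have deterministic widths $O(r)$. We maintain two properties.
\begin{enumerate}
\item Given $\mathcal D$ and these matrices, $\bm P$ is Haar subject to $\bm P^\T\bm L=\tilde{\bm L}$, where
\[
\bm L\simeq[\bm U_*,\bm\omega_0,\bm\phi,\bm\omega_1],\qquad \tilde{\bm L}\simeq[\bm P^\T\bm U_*,\tilde{\bm X}_0,\bm\zeta,\tilde{\bm\phi}] .
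\]
The rows of $\bm\phi$ and $\tilde{\bm\phi}$ are obtained by (iii) from the rows $\sv y_s$ and $\tilde{\sv y}_s$, $s<t$, defined below.
\item For $s,s'<t$ we have $\bm U_s\simeq\bm U_*\Lambda_{u,s}+\bm\omega C_s$, with deterministic $C_s$ satisfying $C_s^\T C_{s'}\sim\Sigma_{u,ss'}$.
\end{enumerate}
At $t=1$ both hold, with $\bm\phi,\tilde{\bm\phi},\bm\zeta,\bm\omega_1$ empty. Expectations of rows below include an average over the row index.

\paragraph{Applying $\bm P^\T$.} The matrix $\bm\omega$ has at least $Tr$ columns. By $(\ast)$, we can change $(C_s)_{s<t}$ by $o(\sqrt r)$ in Frobenius norm so that the rows $\sv Z_s^{(t)}=\omega\bar C_s$ have exactly the state evolution covariance. Put
\[
\sv y_t=f_t\big((\sv U_*\Lambda_{u,s}+\sv Z_s^{(t)})_{s<t};\sv A\big)-\sv U_*\alpha_t .
\]
Since $f_t$ is Lipschitz, the matrix with these rows is $\simeq\bm f_t^\perp$. The versions $\sv Z^{(s)}$ and $\sv Z^{(t)}$ differ by $o(\sqrt r)$ in $L^2$ on their common coordinates. So \eqref{eq:ineq} gives $\E\,\sv y_s^\T\sv y_t\sim\Gamma^f_{st}$.

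The row $\sv y_t$ satisfies the moment bounds in (iii). It is orthogonal to $\sv U_*$ by the definition of $\alpha_t$. It is also orthogonal to every present or future coordinate of $\omega$. Indeed, the conditional mean of such a coordinate given $(\sv Z^{(t)},\sv U_*,\sv A)$ is linear in $\sv Z^{(t)}$, and $f_t$ is divergence-free.

Extend $\phi$ by (iii). The coordinates of $(\sv U_*,\omega,\phi)$ are orthonormal, so (ii) shows that $[\bm U_*,\bm\omega,\bm\phi]$ is equivalent to a frame. Apply (i) to the new columns of $\bm\phi$, and append the resulting Gaussian columns to $\bm\zeta$. Doing this in both channels gives
\[
\bm P^\T\bm f_t^\perp\simeq\bm\zeta R_t,\qquad \bm Q^\T\bm g_t^\perp\simeq\bm\zeta'R_t',\qquad R_s^\T R_t\sim\Gamma_{st}^f,\qquad R_s'^\T R_t'\sim\Gamma_{st}^g .
\]

\paragraph{Applying $\bm P$.} Since the matrix denoisers are bounded, $\bm P^\T\bm N_t$ is equivalent to the matrix with rows
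\[
\tilde{\sv y}_{t,i}=\zeta_iR_tF_t(\sigma_i^2)+\sigma_i\zeta_i'R_t'\tilde F_t(\sigma_i^2).
\]
We make two changes to this formula, each of which preserves $\simeq$.

First, replace $\sigma_i$ by the deterministic number $\sigma_i(\bm W)$. This is allowed because $\sum_i(\sigma_i-\sigma_i(\bm W))^2\le\|\bm Y-\bm W\|_F^2=O(r)$, the denoisers are equicontinuous, and $\bm\zeta,\bm\zeta'$ are independent of $\mathcal D$. Second, subtract from $F_t$ its average over these values. That average is $o(1)$ by equicontinuity and the trace-free constraint.

After these changes, $\tilde{\sv y}_t$ is exactly orthogonal to every present or future coordinate of $\zeta$. For each $i$, it is centered Gaussian with bounded covariance. Extend $\tilde\phi$ by (iii), with coefficient matrix $\tilde R_t$. By both parts of (ii), $[\bm P^\T\bm U_*,\tilde{\bm X}_0,\bm\zeta,\tilde{\bm\phi}]$ is equivalent to a frame. Apply (i) to the new columns of $\tilde{\bm\phi}$, and append the resulting Gaussian columns to $\bm\omega_1$. This restores property 1 and gives
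\[
\bm N_t\simeq\bm\omega_1\tilde R_t,\qquad
\tilde R_s^\T\tilde R_t\sim\E\,\tilde{\sv y}_s^\T\tilde{\sv y}_t\sim\big\langle F_s^\T\Gamma^f_{st}F_t+\lambda\tilde F_s^\T\Gamma^g_{st}\tilde F_t\big\rangle_\mu .
\]
Adding \eqref{eq:signal} restores property 2. In the $v$-channel the average runs over $i\le N$, with $\sigma_i=0$ for $i>M$, which produces $\tilde\mu$.

After round $T$, one more use of $(\ast)$ makes the covariance exact. \qed

\section{Proofs for the Spectral Estimators}

For two laws on $\R^m$, let $\dist$ be the $L^1$ distance between their characteristic functions under the standard Gaussian measure. A matrix argument stands for the empirical law of its rows. Among laws with bounded second moments, convergence in $\dist$ is equivalent to pointwise convergence of characteristic functions.

We work on events of probability tending to one on which the errors in Lemma~\ref{lem:out} are bounded by a deterministic null sequence, with $L\to\infty$ slowly in \eqref{eq:cf}. The subsequence arguments below are then deterministic.

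\subsection{Proof of Theorem~\ref{thm:spec}(a)}\label{app:search}

By Lemma~\ref{lem:out}(1), uniformly in $j$,
\begin{equation}\label{eq:cj}
B_u^\T c_j=w_u(\theta_j)^{1/2}e_j+o(1),\qquad \vartheta(D)c_j=\theta_jc_j+o(1).
\end{equation}
Consequently, if $c=\pm c_j+o(1)$, then \eqref{eq:output} recovers column $j$ to accuracy $o(1)$.

Let $\Psi(t)=e^{t^2/2}\int e^{\mathrm itx}d\pi_u(x)$, so that $\Psi_u(x)=\prod_{j\in J}\Psi(x_j)$. Let $\mathcal L_\theta$ be the law with characteristic function $e^{-t^2/2}\Psi(w_u(\theta)^{1/2}t)$. For a unit vector $c$, define
\[
\Delta(c)=\|\vartheta(D)c-\theta(c)c\|+\dist(\bm X_uc,\mathcal L_{\theta(c)}).
\]
By \eqref{eq:cf} and \eqref{eq:cj}, $\Delta(c)=o(1)$ whenever $c=c_j+o(1)$ with $j\in J$.

\paragraph{Conversely, $\Delta(c)\to0$ implies $c=\pm c_j+o(1)$ for some $j\in J$.} The argument is a stable form of P\'olya's characterization of the Gaussian law. Pass to a subsequence with $\theta(c)\to\theta$, and put $x=w_u(\theta)^{-1/2}B_u^\T c$. Lemma~\ref{lem:out}(1) gives $\|(\Theta-\theta)x\|\to0$ and $\|w_u(\Theta)^{-1/2}B_u^\T c\|\le1+o(1)$. By continuity of $w_u$, it follows that $\|x\|\le1+o(1)$. By \eqref{eq:cf},
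\begin{equation}\label{eq:polya}
\prod_{j\in J}\Psi(tx_j)\to\Psi(t)\qquad(t\in\R).
\end{equation}

Choose $\tau>0$ so that $h=\log\Psi$ is defined, with $|h|<1$, on $[-\tau,\tau]$. Then $h(t)=o(t^2)$ at zero. Also $h$ is not identically zero there, since otherwise $\pi_u$ would have all the Gaussian moments. Let $t_0$ be the \emph{smallest} maximizer of $|h(t)|/t^2$ on $(0,\tau]$. Suppose that $\max_{j\in J}|x_j|\le1-\eta$ along a subsequence, for some $\eta>0$. As $|h|$ is even, there is then $\eta'>0$ with
\[
\Big|\sum_{j\in J}h(t_0x_j)\Big|\le(1-\eta')\,|h(t_0)|\,\|x\|^2 .
\]
The exponential is injective on the closed unit disc, so this contradicts \eqref{eq:polya}. Hence $|x_j|\to1$ for some $j=j_N\in J$. It follows that $\theta_j\to\theta$ and $|\langle c,c_j\rangle|\to1$.

\paragraph{The estimator.} By the converse, there is a fixed $\varepsilon>0$ such that, for large $N$, every $c$ with $\Delta(c)\le\varepsilon$ is within $1/10$ of some $\pm c_j$ with $j\in J$. List the points of a $1/N$-net of the unit sphere in $\R^d$ that have $\Delta\le\varepsilon$, in increasing order of $\Delta$. Keep a point if its inner product with each previously kept point is at most $1/2$ in absolute value.

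The $c_j$ are nearly orthonormal, so exactly one point is kept for each $j\in J$. Its value of $\Delta$ is at most that of the net point nearest to $c_j$, which is $o(1)$. By the converse, the kept point is $\pm c_j+o(1)$, uniformly in $j$. The net has $N^{O(r)}$ points.

\paragraph{Signs.} By \eqref{eq:cf}, the empirical characteristic function of $\bm U_\ora e_j$ is $e^{-wt^2/2}\Psi(wt)+o(1)$ with $w=w_u(\theta_j)$, uniformly in $j\in J$. The analogous formula holds for $\bm V_\ora e_j$. Choose the sign of $(\hat{\bm u},\hat{\bm v})$ that minimizes the sum of the two distances to these laws, evaluated at $\hat\theta$. The correct sign gives $o(1)$. If one prior is asymmetric, the wrong sign gives a value bounded away from zero, by compactness of $\mathcal T$. \qed

\subsection{Proof of Theorem~\ref{thm:spec}(b)}\label{app:poly}

Put $m=\lceil k/2\rceil$. For a tensor of order $k$, let $\|\cdot\|_\flat$ be the operator norm of its flattening with $k-m$ row indices and $m$ column indices.

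We use two matrix inequalities. Let $S=\sum_iS_i$ be a sum of independent centered $d_1\times d_2$ matrices. Put $v=\max(\|\E SS^\T\|_\op,\|\E S^\T S\|_\op)$ and $L=\log(d_1+d_2)$. By \cite{Tr2},
\begin{equation}\label{eq:tropp}
\E\|S\|_\op\le C\sqrt{vL}+CL\big(\E\max_i\|S_i\|_\op^2\big)^{1/2}.
\end{equation}
If each $S_i$ is a fixed matrix times a standard Gaussian variable, then $\E\|S\|_\op\le\sqrt{2vL}$ \cite[Theorem 4.1.1]{Tr1}.

\paragraph{Step 1: the cumulant tensor of $\bm\Xi$.} The rows $\xi_i\in\R^n$ of $\bm\Xi$, where $n=O(r)$, are i.i.d.\ with independent subgaussian coordinates. Their $k$th cumulant tensor is $\kappa\sum_{j\in J}e_j^{\otimes k}$, where $\kappa\ne0$ is the $k$th cumulant of $\pi_u$. Define the Appell tensors and their averages by
\[
\mathcal P_p(\xi)=\nabla_x^p\,\frac{e^{\xi x}}{\E e^{\xi x}}\Big|_{x=0},\qquad \bar{\mathcal P}_p=\frac1M\sum_i\mathcal P_p(\xi_i).
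\]
The empirical cumulant generating function minus the true one is the series $\log(1+\sum_{p\ge1}\langle\bar{\mathcal P}_p,x^{\otimes p}\rangle/p!)$. So the error in the $k$th cumulant tensor is a fixed linear combination, over partitions of the $k$ indices, of tensor products of the $\bar{\mathcal P}_p$. Operator norms multiply under tensor products. It therefore suffices to bound the flattenings of $\bar{\mathcal P}_p$, $1\le p\le k$, that have at most $m$ indices on each side.

An entry of $\mathcal P_p(\xi)$ is a product of centered polynomials, one in each coordinate that occurs among its indices. Entries with different index sets are uncorrelated, and a bounded number of entries share any index set. Thus $\E\langle\mathcal P_p(\xi),Q\rangle^2\le C\|Q\|_F^2$ for every tensor $Q$. Summing over a basis of one side of the flattening gives $v\le Cn^m/M$.

Each entry has $L^q$ norm at most $Cq^{p/2}$. Taking $q$ of order $\log N$ gives $\E\max_i\|\mathcal P_p(\xi_i)\|_F^2\le C(n\log N)^p$. By \eqref{eq:tropp}, each of the flattenings has expected norm at most
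\[
C\sqrt{r^m\log N/N}+Cr^m(\log N)^{k/2+1}/N=o(1).
\]

\paragraph{Step 2: the cumulant tensor of $\bm X_u$.} Let $\mathcal C$ be the empirical $k$th cumulant tensor of the rows of $\bm X_u$, divided by $\kappa$. Empirical cumulants are exactly multilinear. Hence the identity $\bm X_u=\bm\Xi A$ transfers Step 1 to $\mathcal C$, even though $A$ depends on $\bm\Xi$. The error in $\|\cdot\|_\flat$ grows by at most the factor $\|A\|_\op^k$.

Let $a_1,\dots,a_r$ be the orthonormal columns of the polar isometry of $B_uw_u(\Theta)^{-1/2}$. Then $a_j=c_j+o(1)$ uniformly in $j$. The first $r$ rows of $A$, transposed, form $[a_1,\dots,a_r]w_u(\Theta)^{1/2}+o(1)$. Since $\|\sum_{j\in J}e_j^{\otimes k}\|_\flat=1$, we obtain a deterministic $\varepsilon\to0$ such that, with probability tending to one,
\[
\|\mathcal C-\mathcal S\|_\flat\le\varepsilon,\qquad \mathcal S=\sum_{j\in J}\gamma_ja_j^{\otimes k},\qquad \gamma_j=w_u(\theta_j)^{k/2}\in[\gamma,1].
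\]
Here $\gamma=\min_{\mathcal T}w_u^{k/2}>0$. For a tensor $Q$ of order $k-2$, let $\mathcal C[Q]$ denote the matrix obtained by contracting the last $k-2$ indices with $Q$.

\paragraph{Step 3: rounding, following \cite{SS}.} Delete the singular values below $\gamma/2$ in the flattening of $\mathcal C$. The result has rank $|J|$ and is within $2\varepsilon$ of $\mathcal S$ in $\|\cdot\|_\flat$. Its squared Frobenius distance from $\mathcal S$ is therefore at most $8\varepsilon^2|J|$.

Next, cap at $1$ the singular values of the flattening that separates the first index from the rest. Then do the same for the second index, and call the result $\mathcal C'$. Each operation is a Frobenius projection onto a convex set containing $\mathcal S$, so the distance does not increase. The second operation applies a contraction to the second index, so both flattenings of $\mathcal C'$ have norm at most $1$.

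The tensors $a_j^{\otimes(k-2)}$ are orthonormal. Hence all but $8\varepsilon|J|$ indices $j\in J$ satisfy
\[
\big\|\mathcal C'[a_j^{\otimes(k-2)}]-\gamma_ja_ja_j^\T\big\|_F^2\le\varepsilon .
\]
Call these indices good.

Draw a standard Gaussian tensor $Q$ of order $k-2$, and take the top left singular vector of $\mathcal C'[Q]$ as a candidate. For a good $j$, write $Q=q_ja_j^{\otimes(k-2)}+Q^\perp$, with independent terms. By Jensen's inequality,
\[
\E\|\mathcal C'[Q^\perp]\|_\op\le\E\|\mathcal C'[Q]\|_\op\le\sqrt{2\log2d}.
\]
For any fixed $L_0$, the event $q_j\ge L_0\sqrt{\log2d}$ has probability at least $(2d)^{-C}$. So, with probability at least $(2d)^{-C}/2$,
\[
\big\|\mathcal C'[Q]/q_j-\gamma_ja_ja_j^\T\big\|_\op\le\sqrt\varepsilon+3/L_0 .
\]
After $N(2d)^C$ independent draws, with probability tending to one, every good $j$ has a candidate within $C_\gamma/L_0$ of $\pm a_j$.

\paragraph{Step 4: testing and refinement.} Fix a small $\eta>0$. For a candidate $c$, put $\tau=\langle\mathcal C,c^{\otimes k}\rangle$. Retain $c$ if $|\tau|\ge\gamma/2$ and $\|\mathcal C[c^{\otimes(k-2)}]-\tau cc^\T\|_\op\le\eta$. For $L_0$ large, the candidates found in Step 3 are retained.

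Conversely, if $c$ is retained, then $\sum_j\gamma_j\langle a_j,c\rangle^{k-2}a_ja_j^\T$ is within $2\eta$ of $\tau cc^\T$. Some $a_j$ is an eigenvector of this sum with eigenvalue of modulus at least $\gamma/2-2\eta$. Applying both matrices to $a_j$ shows that $c$ is within $C_\gamma\eta$ of $\pm a_j$.

Now iterate $c\mapsto\mathcal C[c^{\otimes(k-2)}]c$, followed by normalization. If $c$ is at a small distance $x$ from $\pm a_j$, its image before normalization is $\gamma_j\langle a_j,c\rangle^{k-1}a_j$ plus a vector of norm at most $x^{k-1}+\varepsilon$. The new distance is thus at most $C_\gamma(x^2+\varepsilon)$. For $\eta$ small, $O(\log N)$ steps reduce it to $C\varepsilon+1/N$.

Remove duplicates by the inner-product rule of Appendix~\ref{app:search}, apply \eqref{eq:output}, and choose the signs as there. Every good column is recovered, and every output corresponds to a different column of $J$. All steps take polynomial time. \qed

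\subsection{Proof of Proposition~\ref{prop:low}}\label{app:low}

\paragraph{Claim 1.} Given an output $\hat{\bm u}$, let $c$ be $\bm X_u^\T\hat{\bm u}$ normalized. Reject $\mathbb Q$ if $\dist(\bm X_uc,\mathcal N(0,1))$ exceeds half of $\dist(\mathcal L_\theta,\mathcal N(0,1))>0$. Under $\mathbb Q$ we have $\Psi_u=1$, so by \eqref{eq:cf}, with probability tending to one no unit vector leads to rejection. Under $\mathbb P$ we have $c=\pm c_1+o(1)$, and the test rejects.

\paragraph{Claim 2.} Let $O$ be an independent Haar matrix of size $r$. In both models, $\bm V_*O$ is standard Gaussian and independent of $\bm X=\bm U_*O$, and $\bm U_*\bm V_*^\T=\bm X(\bm V_*O)^\T$. Averaging $p(\bm Y)$ over $\bm V_*O$ and $\bm W$ gives a polynomial in $\bm X$ of degree at most $\ell$. It has the same two means and no larger variance under $\mathbb Q$.

Under $\mathbb Q$, the matrix $\bm X$ is standard Gaussian. Under $\mathbb P$, given a uniform unit vector $a\in\R^r$, its rows are i.i.d.\ with law $\pi_u$ along $a$ and an independent standard Gaussian law on $a^\perp$. Let $b_l=(\int\mathrm{He}_l\,d\pi_u)^2/l!$, and let $a'$ be an independent copy of $a$. Expansion in Hermite polynomials and the Cauchy--Schwarz inequality give
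\[
\frac{(\E_{\mathbb P}p-\E_{\mathbb Q}p)^2}{\operatorname{Var}_{\mathbb Q}p}\le\sum_{q=1}^{\ell}\E\langle a,a'\rangle^q\sum_{l_1+\dots+l_M=q}\ \prod_ib_{l_i}.
\]
We have $b_0=1$ and $b_l=0$ for $0<l<k$. The identity $\mathrm{He}_l(x)=\E(x+\mathrm i\sv Z)^l$, with $\sv Z$ standard Gaussian, and subgaussianity give $b_l\le C^l$. Also $\E\langle a,a'\rangle^q\le(q/r)^{q/2}$.

A nonzero product has at most $q/k$ nonzero indices $l_i$. The hypothesis implies $\ell=o(N)$, so there are at most $2^q(ekM/q)^{q/k}$ such products. The sum is therefore at most
\[
\sum_{q\ge1}\big(CM^{1/k}\ell^{1/2-1/k}r^{-1/2}\big)^q\to0 .
\]
This proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:dep}}\label{app:dep}

Write $W_u=w_u(\Theta)$ and $W_v=w_v(\Theta)$. By \eqref{eq:cf}, the empirical law of $\bm U_\ora$ converges to the law $\mathcal L_u$ with characteristic function $e^{-x^\T W_ux/2}\Psi_u(W_ux)$. Define $\mathcal L_v$ likewise. Let $\hat B$ minimize
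\[
\|B^\T B-W_u\|_F+\|\vartheta(D)B-B\Theta\|_F+\dist(\bm X_uB,\mathcal L_u)+\dist(\bm X_v\psi(D)B,\mathcal L_v)
\]
over a $1/N$-net of $\{B\in\R^{d\times r}:\|B\|_F\le2\sqrt r\}$. This net has polynomial size. Set $\hat{\bm U}=\bm X_u\hat B$ and $\hat{\bm V}=\bm X_v\psi(D)\hat B$. Comparison with $B_u$ shows that the minimum is $o(1)$.

Pass to a subsequence along which $W_u^{-1/2}B_u^\T\hat BW_u^{-1/2}\to K$. By the first two terms of the objective and Lemma~\ref{lem:out}(1), $K$ is a contraction that commutes with $\Theta$. It therefore commutes with $W_u$ and $W_v$, and $B_u^\T\hat B\to KW_u$. The third term and \eqref{eq:cf} give $\Psi_u(Kx)=\Psi_u(x)$ for all $x$.

Suppose that $|\det K|<1$. A subsequence of the powers of $K$ then converges to a singular matrix $K_\infty$, and $\Psi_u(K_\infty x)=\Psi_u(x)$. So $\Psi_u$ is invariant under translations along a unit vector $e\in\ker K_\infty$. For $x\perp e$ this reads
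\[
\E e^{\mathrm i\sv U_*(x+te)}=e^{-t^2/2}\,\E e^{\mathrm i\sv U_*x},
\]
which exhibits a Gaussian component. Hence $|\det K|=1$, and $K$ is orthogonal with $\sv U_*K\overset d=\sv U_*$.

It follows that $\|\hat B-B_uK\|_F^2\to2\Tr W_u-2\Tr(K^\T KW_u)=0$. Therefore $\psi(D)\hat B=B_vK+o(1)$. The fourth term now gives $\Psi_v(Kx)=\Psi_v(x)$, so $K\in\mathbb G$. As the subsequence was arbitrary, $\min_{K\in\mathbb G}\|\hat B-B_uK\|_F\to0$. \qed

\section{Proof of Theorem~\ref{thm:init}}\label{app:init}

\paragraph{Part (a).} Consider the oracle-initialized algorithm that applies $\mathcal A_{\theta_j}$ to column $j$. By induction, all matrices in \eqref{eq:SE} are diagonal, and different coordinates of the state evolution are independent. Since $\sv F_t$ and $\sv G_t$ are centered, their second-moment matrices are diagonal and bounded. Their coordinates have bounded fourth moments. The remaining constraints hold coordinate by coordinate. So Theorem~\ref{thm:SE} applies to this algorithm.

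The entries of the approximating matrices $\bm U_*\Lambda_{u,t}+\bm Z_{u,t}$ have uniformly bounded fourth moments. Hence any $o(r)$ of their columns have total squared norm $o(Nr)$, and we may ignore the columns that are not recovered.

Let $K$ align the order and signs of the recovered columns. A sign change occurs only if both priors are symmetric. In that case the denoisers are odd, so the change commutes with the iteration. By Theorem~\ref{thm:spec}, the first iterates of the two algorithms are equivalent, and $\hat\theta_j-\theta_j\to0$ uniformly.

Changing $\theta_j$ to $\hat\theta_j$ changes every denoiser by $o(1)$ uniformly on compact sets. It changes $f_t(x)$ and $g_t(x)$ by at most $C(1+\|x\|)$ everywhere. By the fourth-moment bound, its effect on the denoisers evaluated at the approximating matrices is $o(\sqrt{Nr})$ in Frobenius norm. Each step is Lipschitz in that norm, so induction on $t$ completes the proof.

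\paragraph{Part (b).} Fix a deterministic $K\in\mathbb G$. The signals $(\bm U_*K,\bm V_*K)$ have the original law and produce the same $\bm Y$. Their oracle estimator is $(\bm U_\ora K,\bm V_\ora K)$. Theorem~\ref{thm:SE} and the law of large numbers give the asserted convergence for the algorithm started there.

After division by $\sqrt N$, the iterates are Lipschitz in $K$, uniformly in $N$, with probability tending to one. A finite net of $\mathbb G$ makes the convergence uniform in $K$, so it also holds for the random $K$ of Proposition~\ref{prop:dep}. Finally, replacing the first iterate by the equivalent pair $(\hat{\bm U},\hat{\bm V})$ changes each later iterate by $o(\sqrt N)$. \qed

\renewcommand{\refname}{Additional Reference}
\end{document}
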